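# Stable Fejér–Riesz factorization in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geronimo and Woerdeman characterized the positive trigonometric polynomials $t$ in two variables that equal $|p|^2$ with $p$ stable, by a rank condition on finitely many moments of $1/t$. We prove such a criterion in every dimension, with matrix coefficients allowed. For degree $n$ it uses moments up to order $2n$. In three or more variables this is optimal: no semialgebraic condition on the moments up to order $2n-1$ can work. We also give a finite criterion, linear in $\log t$, for all nonnegative $t$, and a rank criterion for factors with no zeros on a face of the polydisk.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$. Inequalities in $\mathbb Z^d$ are coordinatewise, and $[a,b]=\{k\in\mathbb Z^d:a\le k\le b\}$. Integrals are over $\mathbb T^d$ with normalized Lebesgue measure. We write $\hat g(k)=\int gz^{-k}$ and call the support of $\hat g$ the *spectrum* of $g$.

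Fix $n=(n_1,\dots,n_d)$ with all $n_j\ge1$, and put $\Lambda=[0,n]$. A trigonometric polynomial has *degree at most $n$* if its spectrum lies in $[-n,n]$. A scalar or square matrix polynomial is *stable* if it is invertible on $\overline{\mathbb D}^d$. A *stable square* is a function $|p|^2$ on $\mathbb T^d$ with $p$ stable.

### Known results

Let $t>0$ have degree at most $n$, and let $c_k=\widehat{1/t}(k)$. For $d=2$, Geronimo and Woerdeman ([GW04]; [GW07, Theorems 7.2 and 7.3]) proved that $t$ is a stable square if and only if their recurrence coefficient $\mathcal K_{n_1,n_2}$ vanishes. This is a rank condition on the moments $c_k$, $k\in[-n,n]$. The same condition decides whether arbitrary positive definite data on $[-n,n]$ are the moments of $|p|^{-2}$ for a stable $p$ of degree at most $n$.

There are several extensions in two variables.

* Geronimo–Iliev [GI] and Geronimo–Iliev–Knese [GIK] treat factors with no zeros on $\mathbb T\times\overline{\mathbb D}$.
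* Knese [Kn] treats certain nonnegative $t$ with zeros on $\mathbb T^2$.
* Geronimo–Woerdeman [GW05] treat operator coefficients. They characterize the simultaneous existence of a left and a right stable factor.

For $d\ge3$, the structural criteria known to me involve infinite data. Dritschel and Woerdeman [DW] use Schur complements of an infinite Toeplitz operator. The classical criterion (see [Ru], [EW]) requires infinitely many Fourier coefficients of $\log t$ to vanish.

Extending the Geronimo–Woerdeman results to three or more variables is recorded as an open problem in [BW]. Geronimo, Woerdeman and Wong [GWW] solved the moment matching problem for the polynomials $p_0+p_1(z_1+\dots+z_d)$. They found transcendental moments for $d=3$, and remarked that polynomial conditions like the two-variable rank condition can no longer be expected.

### New results

A rank criterion for factorization does exist in every dimension, if the range of moments is doubled. Put
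$$W=\{k\in[-n,2n]:\ k_j>0\text{ for some }j\}.$$

**Theorem 1.** *Let $d,r\ge1$. Let $T$ be an $r\times r$ trigonometric polynomial of degree at most $n$ that is positive definite on $\mathbb T^d$, and let $C_k=\widehat{T^{-1}}(k)$. Then $T=PP^*$ on $\mathbb T^d$ for a stable $r\times r$ polynomial $P$ if and only if*
$$\operatorname{rank}\,(C_{k-l})_{k\in W,\;l\in\Lambda}=r(|\Lambda|-1).\tag{1}$$
*In that case $P=\sum_{l\in\Lambda}P_lz^l$, and $(P_lP_0^*)_{l\in\Lambda}$ is the block column of $[(C_{k-l})_{k,l\in\Lambda}]^{-1}$ indexed by $0$.*

Condition (1) involves only the moments with $k\in[-2n,2n]$. This range is optimal for $d\ge3$. Recall that a set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial equations and inequalities in the real and imaginary parts of the coordinates. Rank conditions, positivity conditions, and solvability of finite completion problems with such conditions are all semialgebraic.

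**Theorem 2.** *Let $d\ge3$ and $N\in\mathbb N^d$.*

*(a) Suppose $N_j<2n_j$ for at least three indices $j$. Then there is no semialgebraic set $S$ such that, for all scalar $t>0$ of degree at most $n$,*
$$t\text{ is a stable square}\iff(c_k)_{k\in[-N,N]}\in S.$$

*(b) For every $N\ge n$, the set of vectors $\big(\widehat{|p|^{-2}}(k)\big)_{k\in[-N,N]}$, with $p$ stable of degree at most $n$, is not semialgebraic.*

Thus the factorization theorem [GW07, Theorem 7.3] extends to all dimensions, at the price of replacing $n$ by $2n$. The theorem on arbitrary moment data [GW07, Theorem 7.2] has no semialgebraic extension.

If $t$ has zeros, $1/t$ need not be integrable, but $\log t$ is. Call $k\in\mathbb Z^d$ *mixed* if it has both a positive and a negative coordinate. The next theorem reduces the classical criterion to finitely many equations, with no assumption on the zero set of $t$.

**Theorem 3.** *Let $t\ge0$, $t\not\equiv0$, be a scalar trigonometric polynomial of degree at most $n$ on $\mathbb T^d$. Put $M=4\max_jn_j+2$. The following are equivalent.*

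*(i) $t=|p|^2$ on $\mathbb T^d$ for a polynomial $p$ with no zeros in $\mathbb D^d$.*

*(ii) $\widehat{\log t}(k)=0$ for every mixed $k\in[-Mn,Mn]$.*

The constant $M$ does not depend on $d$.

Finally, we treat the factorization problem of [GI] and [GIK] in all dimensions. Let $1\le a<d$. Split $z=(x,y)\in\mathbb T^a\times\mathbb T^{d-a}$, and correspondingly $k=(k',k'')$ and $n=(n',n'')$. Put
$$W_a=\{k:\ k'\in[-2n',3n'],\ k''\in[-n'',2n''],\ k''\text{ has a positive coordinate}\}.$$

**Theorem 4.** *Let $t>0$ be scalar of degree at most $n$. The matrix $(c_{k-l})_{k\in W_a,\,l\in\Lambda}$ has a nontrivial kernel if and only if $t=s(x)|p|^2$, where $s$ is a positive trigonometric polynomial in $x$ alone and $p$ is a polynomial with no zeros on $\mathbb T^a\times\overline{\mathbb D}^{d-a}$. When $a=1$, one may take $s=1$.*

For strictly positive scalar $t$ in two variables, the earlier criteria use fewer moments than ours. I do not claim that the ranges in Theorems 3 and 4 are optimal.

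## 2. A stability lemma

Write $\theta_j=z_j\,\partial/\partial z_j$. This operator multiplies the $k$-th Fourier coefficient by $k_j$.

Let $q$ be a polynomial with no zeros on $\mathbb T^d$. Fix the variables other than $z_j$ on the torus. The mean of $\theta_jq/q$ over $z_j\in\mathbb T$ counts the zeros of $z_j\mapsto q(z)$ in $\mathbb D$. By continuity this integer does not depend on the other variables. We denote it by $w_j(q)$, so that $w_j(q)=\int\theta_jq/q$.

The following fact is standard.

**Lemma 5.** *If $w_j(q)=0$ for all $j\in J$, then $q$ has no zeros on the set where $|z_j|\le1$ for $j\in J$ and $|z_j|=1$ for $j\notin J$.*

*Proof.* For $j\in J$, the function $1/q$ is holomorphic in $z_j\in\overline{\mathbb D}$ when the other variables lie on the torus. So $\widehat{1/q}(k)=0$ if $k_j<0$. The absolutely convergent Fourier series $g$ of $1/q$ therefore converges on the stated set, and the identity of series $qg=1$ holds there. ∎

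## 3. The rank criteria

### Proof of Theorem 1

Let $\Gamma$ be the matrix in (1). For $P=\sum_{l\in\Lambda}P_lz^l$, the equation $\Gamma(P_l)_{l\in\Lambda}=0$ is the system of extended Yule–Walker equations
$$\widehat{T^{-1}P}(k)=0\qquad(k\in W).\tag{2}$$
We have $\Lambda\setminus\{0\}\subset W$, and the square submatrix of $\Gamma$ indexed by $\Lambda\setminus\{0\}$ is positive definite. So a vector in $\ker\Gamma$ is determined by its block at $l=0$. Hence (1) holds exactly when (2) has an $r\times r$ solution with $P_0$ invertible.

*Necessity.* Let $T=PP^*$ with $P$ stable. Then $T^{-1}P=(P^*)^{-1}$ has spectrum in $-\mathbb N^d$ and mean $(P_0^*)^{-1}$. Also $P=T(P^*)^{-1}$ has spectrum in $n-\mathbb N^d$, hence in $\Lambda$. This gives (2) and the last assertion of the theorem.

*Sufficiency.* Take a solution of (2) with $P_0$ invertible. The matrix $\int P^*T^{-1}P$ is positive definite. After multiplying $P$ on the right by a constant invertible matrix, we may assume that it equals $I$. Put
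$$A=T^{-1}P,\qquad G=P^*A,\qquad H=AP^*.$$
Using subscripts for Fourier coefficients,
$$G_k=\sum_{l\in\Lambda}P_l^*A_{k+l},\qquad H_k=\sum_{l\in\Lambda}A_{k+l}P_l^*.\tag{3}$$

If $k\in[-n,n]$ has a positive coordinate, then $k+\Lambda\subset W$, so $G_k=H_k=0$. Since $G$ is Hermitian and $G_0=I$, it follows that $G_k=\delta_{k0}I$ for all $k\in[-n,n]$.

Now take $k=-m$ with $m\in\Lambda$. By (2), only the terms with $l\le m$ survive in (3). Consider the finite-dimensional algebra $\mathbb C^{r\times r}[y_1,\dots,y_d]/(y_1^{n_1+1},\dots,y_d^{n_d+1})$ and its elements
$$\pi=\sum_{l\in\Lambda}P_l^*y^l,\qquad \alpha=\sum_{m\in\Lambda}A_{-m}y^m.$$
Then $\pi\alpha=\sum_{m\in\Lambda}G_{-m}y^m=1$. A one-sided inverse in a finite-dimensional algebra is two-sided, so $\sum_{m\in\Lambda}H_{-m}y^m=\alpha\pi=1$. Thus $H_k=\delta_{k0}I$ for all $k\in[-n,n]$.

Let $\Delta=PP^*-T$. Its spectrum lies in $[-n,n]$, while $T^{-1}\Delta=H-I$ has no spectrum there. Hence $\int\Delta^*T^{-1}\Delta=0$, and so $T=PP^*$.

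In particular $\det P$ has no zeros on $\mathbb T^d$, and $P^{-1}=A^*$ there. By (2),
$$w_j(\det P)=\operatorname{tr}\int A^*\,\theta_jP=\sum_{l\in\Lambda}l_j\operatorname{tr}(A_l^*P_l)=0$$
for every $j$. By Lemma 5, $P$ is stable. ∎

### Proof of Theorem 4

Suppose $t=s|p|^2$ as stated. After dividing by a monomial in $x$, we may assume that no variable divides $p$. Widths of spectra in each coordinate add under multiplication, so $p$ has spectrum in $\Lambda$. The spectrum of $p/t=1/(s\bar p)$ lies in $\{k''\le0\}$. So the coefficients of $p$ form a kernel vector.

Conversely, let $p\ne0$ have spectrum in $\Lambda$, and suppose $A=p/t$ has no spectrum in $W_a$. Put $h=|p|^2$ and $G=h/t$. As in (3), and because $G$ is real,
$$\hat G(k)=0\quad\text{whenever } k'\in[-2n',2n'],\ \ k''\in[-n'',n'']\setminus\{0\}.$$
Let $\langle\cdot\rangle$ denote the mean in $y$. The spectrum of $\varphi=\langle t\rangle h-\langle h\rangle t$ lies in the symmetric set just displayed. Therefore
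$$0=\int G\varphi=\int\Big(\langle t\rangle\langle G^2t\rangle-\langle Gt\rangle^2\Big).$$
By the equality case of the Cauchy–Schwarz inequality, $G$ does not depend on $y$. Hence $\langle t\rangle h=\langle h\rangle t$.

Let $\mathcal R$ be the ring of Laurent polynomials in $x$, a unique factorization domain. Write $p=\rho p_*$, where $\rho\in\mathcal R$ and $p_*$ is a polynomial that is primitive as a polynomial in $y$ over $\mathcal R$. By Gauss's lemma, $p_*\bar p_*$ is primitive as a Laurent polynomial in $y$. We have shown that $t$ is a multiple of it by a rational function of $x$. Hence $t=s|p_*|^2$ with $s\in\mathcal R$. Since $t>0$, the polynomial $p_*$ has no zeros on $\mathbb T^d$, and $s>0$.

For $j>a$, the spectrum of $\theta_jp$ lies in $W_a$. Thus
$$0=\int\bar A\,\theta_jp=\int\frac{|\rho|^2}{s}\,\frac{\theta_jp_*}{p_*}=w_j(p_*)\int\frac{|\rho|^2}{s}.$$
By Lemma 5, $p_*$ has no zeros on $\mathbb T^a\times\overline{\mathbb D}^{d-a}$. If $a=1$, the one-variable Fejér–Riesz theorem lets us absorb $s$ into $|p_*|^2$. ∎

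## 4. Proof of Theorem 2

We use the example from [GWW], where the transcendence of the function $g$ below was observed. We include a direct proof of that fact.

**Degree $(1,1,1)$.** For $\tau>0$ on $\mathbb T^3$ of degree at most $(1,1,1)$, let
$$\gamma(\tau)=\big(\widehat{1/\tau}(k)\big)_{k\in\{-1,0,1\}^3}.$$
Both $\hat\tau$ and $\gamma(\tau)$ lie in the 27-dimensional real space of Hermitian arrays. The derivative of $\gamma$ at $\tau=1$ is minus the identity. So the image of $\gamma$ contains an open ball $U$ about $\gamma(1)$.

Let $\Sigma=\{\gamma(\tau):\tau\text{ is a stable square}\}$. We claim that $\Sigma\cap U$ is not semialgebraic.

Put $p_s=1-s(z_1+z_2+z_3)$, which is stable for $0<s<1/3$. Put $g(s)=\int|p_s|^{-2}$. Consider the pairs $(s,\gamma)\in(0,1/3)\times(\Sigma\cap U)$ satisfying
$$\sum_{l\in\{0,1\}^3}\gamma_{k-l}\,\hat p_s(l)=\delta_{k0}\qquad(k\in\{0,1\}^3).$$
Write $\gamma=\gamma(|p|^2)$ with $p$ stable and $p(0)>0$. By the last assertion of Theorem 1, these equations say that $p(0)p=p_s$, that is, $p=p_s$. Moreover $\gamma(|p_s|^2)\in U$ for small $s$.

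Suppose $\Sigma\cap U$ were semialgebraic. Projecting these pairs to $(s,\gamma_0)$ would show, by the Tarski–Seidenberg theorem, that $g$ is semialgebraic on some interval $(0,\epsilon)$. Then $\Phi(s,g(s))=0$ there for a nonzero polynomial $\Phi$. By analyticity this would hold on all of $(0,1/3)$. By Puiseux's theorem, $g(s)$ would be asymptotic to a nonzero constant times a rational power of $1/3-s$ as $s\uparrow1/3$.

However, averaging over a common rotation of the three variables gives
$$g(s)=\frac1{4\pi^2}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{d\xi\,d\eta}{1-s^2|1+e^{i\xi}+e^{i\eta}|^2}.$$
On this square,
$$9-|1+e^{i\xi}+e^{i\eta}|^2=|1-e^{i\xi}|^2+|1-e^{i\eta}|^2+|e^{i\xi}-e^{i\eta}|^2\asymp\xi^2+\eta^2.$$
So $g(s)\asymp\log\frac1{1-9s^2}$ as $s\uparrow1/3$. This contradiction proves the claim.

**Part (a).** Say $N_j<2n_j$ for $j=1,2,3$. For $\tau$ as above, let
$$t(z)=\tau(z_1^{n_1},z_2^{n_2},z_3^{n_3}).$$
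By Theorem 1, a stable factor of $t$ that is positive at $0$ is unique. It is therefore invariant under every rotation of $\mathbb T^d$ that fixes $t$, so it is a polynomial in $z_1^{n_1},z_2^{n_2},z_3^{n_3}$. Thus $t$ is a stable square if and only if $\tau$ is.

The moments of $1/t$ vanish except at the points $(l_1n_1,l_2n_2,l_3n_3,0,\dots,0)$ with $l\in\mathbb Z^3$, where they equal $\widehat{1/\tau}(l)$. Such a point can lie in $[-N,N]$ only if $l\in\{-1,0,1\}^3$. Hence $(c_k)_{k\in[-N,N]}=L\gamma(\tau)$ for a fixed linear map $L$. If $S$ existed, then $\Sigma\cap U=L^{-1}(S)\cap U$ would be semialgebraic, contrary to the claim.

**Part (b).** Suppose $t_1,t_2>0$ have degree at most $n$ and their reciprocals have the same moments on $[-n,n]$. Then
$$\int\frac{(t_1-t_2)^2}{t_1t_2}=\int(t_1-t_2)\Big(\frac1{t_2}-\frac1{t_1}\Big)=0,$$
so $t_1=t_2$. If the set in (b) were semialgebraic, its projection to the coordinates in $[-n,n]$ would therefore be a set $S$ as in (a), with $N=n$. This is impossible. ∎

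## 5. Proof of Theorem 3

Put $u=\log t$, which is integrable.

The implication (i)⇒(ii) is classical. For $\rho<1$, the function $\log|p(\rho z)|$ is the real part of a function holomorphic near $\overline{\mathbb D}^d$, so it has no mixed spectrum. Factoring $x\mapsto p(xz)$ gives $|p(\rho z)|\ge2^{-\deg p}|p(z)|$ on $\mathbb T^d$, where $\deg p$ is the total degree. Let $\rho\uparrow1$ and use dominated convergence.

Now assume (ii). We attach to each irreducible factor of $t$ a complex number $\lambda_i$, and show that these numbers are the exponents of the required factor $p$. Detecting factors by closed logarithmic forms is an idea of Ruppert [Rup]; see also Gao [Ga]. The sign argument in Step 5 is a version of Robinson's minimum-delay property of outer functions.

**Notation.** We use formal series $f=\sum_{k\in\mathbb Z^d}f_kz^k$, and identify integrable functions with their Fourier series. Such a series can be multiplied by a Laurent polynomial. We set $\bar f=\sum\overline{f_k}z^{-k}$.

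Write $f\equiv_Lg$ if the coefficients of $f$ and $g$ agree on $[-Ln,Ln]$. Multiplication by a Laurent polynomial with spectrum in $[-L'n,L'n]$ turns $\equiv_L$ into $\equiv_{L-L'}$. Note that $M\ge6$.

We may assume that $t$ is not constant. Factor it as
$$t=c\,z^\kappa\prod_iq_i^{m_i},$$
where the $q_i$ are pairwise non-associate irreducible polynomials, none divisible by a variable. Since $t=\bar t$, there is an involution $i\mapsto i'$ such that $m_{i'}=m_i$ and $\bar q_i$ is a constant times a Laurent monomial times $q_{i'}$.

Let $q=\prod_iq_i$, and let $e\le2n$ be its multidegree. Then $\bar q=\beta z^{-e}q$ for a constant $\beta\neq0$. Also $t/q$ is a Laurent polynomial with spectrum in $[-n,n]$.

### Step 1. A closed rational form

The function $g_j=q\,\theta_jt/t$ is a polynomial with spectrum in $[0,e]$. As $\epsilon\downarrow0$, we have $\log(t+\epsilon)\to u$ in $L^1$, and
$$q\,\theta_j\log(t+\epsilon)=g_j\,\frac{t}{t+\epsilon}\to g_j$$
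boundedly almost everywhere. Hence $q\,\theta_ju=g_j$ as formal series.

Define
$$F_j=\sum_{k\in\mathbb N^d}k_j\hat u(k)z^k.$$
By (ii), $\theta_ju\equiv_MF_j-\bar F_j$. So
$$qF_j\equiv_{M-2}g_j+q\bar F_j.\tag{4}$$
The left side is supported in $\mathbb N^d$, and the right side in $e-\mathbb N^d$. Let $b_j$ be the part of $qF_j$ supported in $[0,e]$. Then
$$qF_j\equiv_{M-2}b_j.\tag{5}$$

It follows that $q\bar F_j=\beta^{-1}z^e\,\overline{qF_j}\equiv_{M-4}\beta^{-1}z^e\bar b_j$. Insert this and (5) in (4). All three resulting polynomials have spectrum in $[0,e]$, and $M-4\ge2$. So we obtain an identity of rational functions:
$$\frac{b_j}{q}-\frac{\bar b_j}{\bar q}=\frac{\theta_jt}{t}.\tag{6}$$

Next, the power series
$$q\,\theta_l(qF_j)-(\theta_lq)(qF_j)=q^2\theta_lF_j$$
is symmetric in $j$ and $l$. By (5), and since $M-2\ge4$, the power series $qF_j-b_j$ has no terms in $[0,2e]$. This property is preserved by $\theta_l$ and by multiplication by polynomials. So the polynomial $q\,\theta_lb_j-b_j\,\theta_lq$, whose spectrum lies in $[0,2e]$, is symmetric in $j$ and $l$. In other words,
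$$\omega=\sum_j\frac{b_j}{q}\,\frac{dz_j}{z_j}$$
is closed.

### Step 2. The exponents

Let $V_i$ be the set of points of $(\mathbb C^*)^d$ where $q_i=0$ and $dq\ne0$. Since $q_i$ is irreducible and $q$ is squarefree, $V_i$ is connected and Zariski dense in $\{q_i=0\}$.

Near a point of $V_i$, choose holomorphic coordinates $(s,y)$ with $s=q$. Write $\omega=(A\,ds+\sum_lB_l\,dy_l)/s$ with $A$ and $B_l$ holomorphic. Closedness gives
$$B_l=s(\partial_sB_l-\partial_{y_l}A).$$
Thus $B_l/s$ is holomorphic, and $\partial_{y_l}A=s\,\partial_s(B_l/s)$ vanishes at $s=0$. So locally $\omega$ is a constant multiple of $ds/s$ plus a holomorphic form. By connectedness, this constant has a single value $\lambda_i\in\mathbb C$ along $V_i$.

Consequently the polynomial $b_j-q\sum_i\lambda_i\theta_jq_i/q_i$ vanishes on every $V_i$, so it is divisible by $q$. Its multidegree is at most $e$, so it is a constant multiple of $q$. It is also divisible by $z_j$, because $F_j$ and $\theta_jq_i$ are. Hence it is zero, and
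$$\frac{b_j}{q}=\sum_i\lambda_i\frac{\theta_jq_i}{q_i}.\tag{7}$$

Since $\overline{\theta_jq_i}=-\theta_j\bar q_i$, identity (6) becomes
$$\frac{dt}{t}=\sum_i\lambda_i\frac{dq_i}{q_i}+\sum_i\bar\lambda_i\frac{d\bar q_i}{\bar q_i}.$$
Comparing residues along $V_i$ gives
$$\lambda_i+\overline{\lambda_{i'}}=m_i.\tag{8}$$

Let $o_i$ be the order of vanishing of $q_i$ at $0$, and let $o=\sum_io_i$. By (7) and Euler's identity, the homogeneous part of degree $o$ of $\sum_jb_j$ is $\sum_i\lambda_io_i$ times that of $q$. But $F_j(0)=0$, so $b_j$ has no terms of total degree $o$. Therefore
$$\sum_i\lambda_io_i=0.\tag{9}$$

### Step 3. One-variable slices

Let $v$ be either a standard unit vector or $(1,\dots,1)$. For $x\in\mathbb C$, write $x\cdot z=(x^{v_1}z_1,\dots,x^{v_d}z_d)$.

The substitution $(x,z)\mapsto(x,x\cdot z)$ is an automorphism of the ring of Laurent polynomials in $(x,z)$. So $q(x\cdot z)$ is squarefree in that ring. Hence, for almost every $z\in\mathbb T^d$:

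* $t(z)\neq0$;
* the highest and lowest coefficients in $x$ of each $q_i(x\cdot z)$ do not vanish at $z$;
* the nonzero roots of $x\mapsto q(x\cdot z)$ are simple.

For such $z$, let $Z_i=Z_i(z)$ be the set of nonzero roots of $x\mapsto q_i(x\cdot z)$. These sets are disjoint, and the reflection $\alpha\mapsto1/\bar\alpha$ maps $Z_i$ onto $Z_{i'}$.

Put $\chi(\alpha)=1,\frac12,0$ for $|\alpha|>1$, $|\alpha|=1$, $|\alpha|<1$ respectively. Define
$$\varepsilon(\alpha)=m_i\chi(\alpha)-\lambda_i\qquad(\alpha\in Z_i).$$
Summing over all $\alpha\in\bigcup_iZ_i$, define the polynomial in $x$
$$E(x;z)=q(x\cdot z)\sum_\alpha\varepsilon(\alpha)\frac{x}{x-\alpha}=\sum_\ell E_\ell(z)x^\ell.$$

We claim that each $E_\ell$ is bounded and that
$$E_\ell\equiv_{M-2}0.\tag{10}$$

For $\ell\ge1$, let $u_\ell(z)$ be the $\ell$-th Fourier coefficient of $x\mapsto u(x\cdot z)$ on $\mathbb T$. As a function of $z$, it has Fourier series $\sum_{v\cdot k=\ell}\hat u(k)z^k$.

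Up to a term independent of $x$, we have $u(x\cdot z)=\sum_im_i\sum_{\alpha\in Z_i}\log|x-\alpha|$. The $\ell$-th coefficient of $\log|x-\alpha|$ is $-\alpha^{-\ell}/(2\ell)$ if $|\alpha|\ge1$, and $-\bar\alpha^{\ell}/(2\ell)$ if $|\alpha|<1$. Pairing reflected roots gives
$$\ell u_\ell(z)=-\sum_im_i\sum_{\alpha\in Z_i}\chi(\alpha)\alpha^{-\ell}.$$
In particular $u_\ell$ is bounded, and for $x$ near $0$,
$$\sum_{\ell\ge1}\ell u_\ell(z)x^\ell=\sum_im_i\sum_{\alpha\in Z_i}\chi(\alpha)\frac{x}{x-\alpha}.$$

On the other hand, put $b=\sum_jv_jb_j$. By (7),
$$\frac{b(x\cdot z)}{q(x\cdot z)}=\sum_i\lambda_i\sum_{\alpha\in Z_i}\frac{x}{x-\alpha}.$$
Roots at $x=0$ contribute nothing here. For a unit vector $v$ there are none, and for $v=(1,\dots,1)$ their total contribution vanishes by (9).

Subtract the last two identities and multiply by $q(x\cdot z)$. This shows that $E_\ell$ is bounded, and that its Fourier series is the part with $v\cdot k=\ell$ of $qX-b$, where
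$$X=\sum_{v\cdot k>0}(v\cdot k)\,\hat u(k)z^k.$$
By (ii), $X\equiv_M\sum_jv_jF_j$. So (10) follows from (5).

### Step 4. Each $\lambda_i$ lies in $[0,m_i]$

Fix $i$. Choose a variable $z_j$ on which $q_i$ depends, and take $v$ to be the $j$-th unit vector. Write $q(x\cdot z)=gh$ with $g=q_i(x\cdot z)$. Let $D_i\ge1$ and $D=e_j$ be the degrees in $x$ of $g$ and $gh$. Let $g_*(z)$ be the leading coefficient of $g$.

We have
$$\frac{E(x;z)}{x}=Ah+Bg,\qquad A=g\sum_{\alpha\in Z_i}\frac{\varepsilon(\alpha)}{x-\alpha},$$
where $A$ and $B$ are polynomials in $x$ with $\deg A<D_i$ and $\deg B<D-D_i$. This is the $D\times D$ Sylvester system for the coefficients of $A$ and $B$. Its determinant $R(z)$ is, up to sign, the resultant of $g$ and $h$. It is a nonzero polynomial.

The coefficient of $x^{D_i-1}$ in $A$ is $g_*\sum_{\alpha\in Z_i}\varepsilon(\alpha)$. By Cramer's rule,
$$Rg_*\sum_{\alpha\in Z_i}\varepsilon(\alpha)=\sum_\ell K_\ell E_\ell,\tag{11}$$
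where the cofactors $K_\ell(z)$ have spectrum in $[0,(D-1)e]$.

Each term of $R$ is a product of $D_i$ coefficients of $h$ and $D-D_i$ coefficients of $g$. The product of $g_*$ with one coefficient of $h$ has spectrum in $[0,e]$. Hence $Rg_*$ has spectrum in $[0,De]$. Since $D\le2n_j$ and $e\le2n$, the spectrum of $\overline{Rg_*}\,K_\ell$ lies in
$$[-De,De]\subset[-(M-2)n,(M-2)n].$$

Multiply (11) by $\overline{Rg_*}$ and integrate. By (10),
$$\int|Rg_*|^2\Big(m_i\sum_{\alpha\in Z_i}\chi(\alpha)-D_i\lambda_i\Big)=0.$$
As $0\le\sum_{\alpha\in Z_i}\chi(\alpha)\le D_i$, the number $\lambda_i$ is real and $0\le\lambda_i\le m_i$.

Now (8) and (9) give
$$\lambda_i+\lambda_{i'}=m_i,\qquad\text{and}\qquad q_i(0)\ne0\ \text{ whenever }\lambda_i>0.\tag{12}$$

### Step 5. Location of the roots

From now on take $v=(1,\dots,1)$. By (10), $E(1;\cdot)\equiv_{M-2}0$. Multiplying by $t/q$ and integrating gives
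$$\int t\sum_\alpha\frac{\varepsilon(\alpha)}{1-\alpha}=0.$$
By (12), $\varepsilon(1/\bar\alpha)=-\varepsilon(\alpha)$, so $\sum_\alpha\varepsilon(\alpha)=0$. Also
$$2\operatorname{Re}\frac1{1-\alpha}=1+\frac{1-|\alpha|^2}{|1-\alpha|^2}.$$
Taking real parts, we obtain
$$\int t\sum_\alpha\varepsilon(\alpha)\,\frac{1-|\alpha|^2}{|1-\alpha|^2}=0.$$

Every summand is nonpositive. Indeed, for $\alpha\in Z_i$, Step 4 gives $\varepsilon(\alpha)=m_i-\lambda_i\ge0$ if $|\alpha|>1$, and $\varepsilon(\alpha)=-\lambda_i\le0$ if $|\alpha|<1$. So every summand vanishes for almost every $z$. For such $z$,
$$\lambda_i>0\ \Rightarrow\ Z_i\cap\mathbb D=\emptyset,\qquad\qquad\lambda_i<m_i\ \Rightarrow\ Z_i\subset\overline{\mathbb D}.\tag{13}$$

### Step 6. The factor

*Each $\lambda_i$ is an integer.* Suppose $0<\lambda_i<m_i$. By (12), $q_i(0)\ne0$, so $Z_i$ is nonempty. By (13), $Z_i\subset\mathbb T$. Thus $Z_i=Z_{i'}$, which forces $i=i'$ and $\lambda_i=m_i/2$. But $m_i$ is the order of a zero of the nonnegative function $x\mapsto t(xz)$ on $\mathbb T$, so it is even.

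*If $\lambda_i>0$, then $q_i$ has no zeros in $\mathbb D^d$.* By (12) and (13), the polynomial $x\mapsto q_i(xz)$ has no zeros in $\mathbb D$ for almost every $z\in\mathbb T^d$. Since $q_i(0)\neq0$, Hurwitz's theorem extends this to every $z\in\mathbb T^d$. So $q_i(\rho\,\cdot)$ has no zeros on $\mathbb T^d$ for $0\le\rho<1$. The integers $w_j(q_i(\rho\,\cdot))$ are continuous in $\rho$ and vanish at $\rho=0$. By Lemma 5, $q_i$ has no zeros on $\rho\overline{\mathbb D}^d$ for any $\rho<1$.

Therefore $p=\prod_iq_i^{\lambda_i}$ is a polynomial with no zeros in $\mathbb D^d$. On $\mathbb T^d$, $|q_{i'}|$ is a constant multiple of $|q_i|$. By (12), $|p|^2$ is a positive constant multiple of
$$\prod_i|q_i|^{\lambda_i+\lambda_{i'}}=\prod_i|q_i|^{m_i},$$
and hence of $t$. Rescaling $p$ proves (i). ∎
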